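\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\tE}{{\tilde E}}
\newcommand{\tV}{{\tilde V}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\FIsoc}{\mathit{F}-Isoc}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}
\title[Slope gaps of $F$-isocrystals]{An elementary proof of the Drinfeld--Kedlaya theorem on slope gaps}
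\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld and Kedlaya showed that consecutive generic slopes of an indecomposable convergent $F$-isocrystal on a smooth irreducible variety over a perfect field differ by at most $1$. We give a short proof, based on the Dieudonn\'e--Manin classification and Noetherian commutative algebra.

The hard part of the theorem is to extend a decomposition from the generic point to the whole variety. We do this using Gabber's lemma on the iterated images of a Cartier operator, whose short proof is included. No full faithfulness theorem, purity theorem, or ring of overconvergent functions is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}
Throughout, $k$ is a perfect field of characteristic $p>0$, and $X$ is a $k$-scheme which is smooth, irreducible, and quasi-compact. We write $d$ for its dimension, $\eta$ for its generic point, and $\bar\eta$ for the spectrum of an algebraic closure of $k(\eta)$.

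\subsection{The main theorem}
\subsubsection{Generic slopes}
We denote by $\FIsoc(X)$ the category of convergent $F$-isocrystals on $X$; it is described concretely in \S\ref{sss:realization}. The \emph{generic slopes} of $M\in\FIsoc(X)$ are the Dieudonn\'e--Manin slopes of its pullback $M_{\bar\eta}$.

Our goal is a new proof of the following result \cite[Thm.~1.1.5]{DK}.

\begin{theorem}[Drinfeld--Kedlaya] \label{t:main}
If $M\in\FIsoc(X)$ is indecomposable, then any two consecutive generic slopes of $M$ differ by at most $1$.
\end{theorem}

\begin{rem}
The theorem applies to an overconvergent $F$-isocrystal through its underlying convergent one. The two possible meanings of ``indecomposable'' then agree by \cite[Thm.~1.1]{Ke2}. As in \cite{DK}, this comparison is a separate statement; we neither use nor reprove it.
\end{rem}

\subsection{Earlier proofs}
\subsubsection{The original proof}
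Suppose that there is a gap bigger than $1$. In \cite{DK} one first decomposes $M$ over a dense open $U\subset X$, by a vanishing theorem for crystalline cohomology. The local form of this step is \cite[Thm.~5.2.1]{Ke1}, and a variant is given in \cite[Appendix~A]{Ke6}. One then extends the decomposition to $X$ using full faithfulness of $\FIsoc(X)\to\FIsoc(U)$. Most of the difficulty lies in the latter theorem, which combines \cite[Thm.~5.2.1]{Ke4} with \cite[Thm.~4.2.1]{Ke5} and builds on \cite{dJ,Ke2}.

\subsubsection{Logarithmic decay}
J.~Kramer-Miller \cite{KM} found a proof for irreducible $M$ which avoids full faithfulness. It uses estimates for the logarithmic decay of the slope filtration, the purity theorem of de Jong and Oort, restriction to curves, and the description of overconvergent unit-root $F$-isocrystals by their local monodromy. For indecomposable $M$ he refers to the vanishing theorem of \cite{DK}.

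\subsection{The method}
\subsubsection{Outline}
In local coordinates, each section $v$ of $M$ has a unique expansion $v=\sum_j t^jF^n(\psi_{n,j}v)$, where $0\le j_1,\ldots,j_d<p^n$. The growth of the operators $\psi_{n,j}$ as $n\to\infty$ measures the biggest generic slope. We use this fact twice.

First, if there is a gap bigger than $1$, then iterating $\psi_{1,0}$ on a suitable projector gives a decomposition of $M$ at the generic point (Proposition~\ref{p:generic}).

Second, if a Frobenius module defined on $X$ embeds into one defined at the generic point, then the biggest slope of the former is at most that of the latter (Proposition~\ref{p:bound}). This is deduced from Gabber's lemma, and it is enough to extend the decomposition to $X$. Both arguments work directly in any dimension.

\subsubsection{Sources of the ideas}
The operator $\psi_{1,0}$ goes back to Dwork. Lattices stable under it are familiar from the theory of $(\varphi,\Gamma)$-modules, see \cite{Co}. Proposition~\ref{p:generic} is the generic form of the splitting results of \cite{Ke1,DK}; in our proof $\psi_{1,0}$ plays the role of the Cartier operator in \cite{DK}.

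Proposition~\ref{p:bound} is modeled on de Jong's \cite[Cor.~8.2]{dJ}; see also \cite[Lemma~4.2]{Ke2}, \cite[Prop.~5.8]{Ts}, and \cite[\S 4.2]{DA}. Those results concern overconvergent modules, and their proofs rest on de Jong's reverse slope filtration. The plan of bounding the biggest slope and then splitting an extension is also his (see the account in \cite[\S 3]{Ke3}). What appears to be new here is the proof of such a bound by means of Gabber's lemma \cite[Lemma~13.1]{Ga}, and the resulting route to Theorem~\ref{t:main}.

\subsection{Organization of the article}
The operators $\psi_{n,j}$ are defined and estimated in \S\ref{s:psi}. In \S\ref{s:reduction} we state the two propositions and deduce Theorem~\ref{t:main} from them. They are proved in \S\ref{s:generic} and \S\ref{s:bound}, which are independent of each other.

\section{$F$-modules and the operators $\psi_{n,j}$} \label{s:psi}
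Call a non-empty open subset of $X$ \emph{small} if it is affine and admits an \'etale map to $\BA^d_k$. Except in \S\ref{sss:gluing}, we assume that $X$ itself is small and fix \'etale coordinates $t_1,\ldots,t_d$.

\subsection{Notation}
\subsubsection{The rings} \label{sss:rings}
Let $R$ be the $p$-adic completion of an \'etale $W(k)[t_1,\ldots,t_d]$-algebra lifting $\cO(X)$. It is a Noetherian domain in which $(p)$ is prime. Let $\cO_E$ be the completion of the discrete valuation ring $R_{(p)}$, and set
\[
A:=R[1/p],\qquad E:=\cO_E[1/p],\qquad \tE:=\Frac W(k(\bar\eta)).
\]
Absolute values are normalized by $|p|=p^{-1}$. One has $A\cap\cO_E=R$, and $A$ is closed in $E$ because $R$ is $p$-adically complete.

Let $\sigma:R\to R$ be the Frobenius lift with $\sigma(t_i)=t_i^p$, and let $\theta_i:=t_i\,\partial/\partial t_i$. These operators extend to $\cO_E$, and hence to $E$. The completed direct limit of $\cO_E$ along $\sigma$ is the ring of Witt vectors of the perfection of $k(\eta)$. This gives an isometric embedding $E\subset\tE$, under which $\sigma$ extends to the Frobenius automorphism of $\tE$.

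Set $J_n:=\{0,\ldots,p^n-1\}^d$. The monomials $t^j$, $j\in J_n$, form a basis of $R$ over $\sigma^n(R)$ and of $\cO_E$ over $\sigma^n(\cO_E)$. Indeed, this can be checked modulo $p$, where it holds because \'etale coordinates over a perfect field form a $p$-basis.

\subsubsection{$F$-modules}
An \emph{$F$-module} over $A$, $E$, or $\tE$ is a finitely generated module $N$ with a $\sigma$-linear map $F:N\to N$ whose linearization $\sigma^*N\to N$ is bijective. Its \emph{slopes} are those of $N\otimes\tE$. For an $A$-module $N$ we write $N_E:=N\otimes_AE$. This functor is exact, since $E$ is a field containing $A$.

Over $E$ or $\tE$, an $F$-stable subspace of an $F$-module is an $F$-module, and so is the quotient; together they have the slopes of the whole. If $V,V'$ are $F$-modules over one of these fields, then $\Hom(V,V')$ is an $F$-module, with $F(u)$ defined by $F(u)\circ F=F\circ u$. Its slopes are the differences $s'-s$, where $s$ and $s'$ are slopes of $V$ and $V'$, respectively.

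\subsubsection{A description of $\FIsoc(X)$} \label{sss:realization}
An object of $\FIsoc(X)$ is a projective $F$-module $M$ over $A$ with an integrable connection for which $\sigma^*M\to M$ is horizontal. Morphisms are horizontal $A$-linear maps commuting with $F$ (see \cite[Def.~2.1]{Ke6}). One has $M_{\bar\eta}=M\otimes_A\tE$. Through the connection, the derivations $\theta_i$ act on $M$ and $M_E$, and
\begin{equation} \label{e:theta F}
\theta_iF=pF\theta_i.
\end{equation}
The same relation holds on $\End_E(M_E)$, where $\theta_i$ acts by the commutator.

We will use the standard fact that, in characteristic $0$, a coherent module with connection on a smooth rigid space is locally free \cite[Rem.~2.3]{Ke6}. Thus a finitely generated $A$-module with connection is projective.

\subsection{The operators $\psi_{n,j}$} \label{ss:psi}
Let $N$ be a finitely generated module over $A$ or $E$ with a $\sigma$-linear endomorphism $F$. Since $\sigma^*N=\bigoplus_{j\in J_1}t^j\otimes N$, it is an $F$-module if and only if each of its elements is uniquely of the form $\sum_{j\in J_1}t^jF(v_j)$. In this case, for each $n\ge0$ the formula
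\begin{equation} \label{e:expansion}
v=\sum_{j\in J_n}t^jF^n(\psi_{n,j}v)
\end{equation}
uniquely defines $\BQ_p$-linear maps $\psi_{n,j}:N\to N$. Uniqueness gives
\begin{equation} \label{e:rules}
\psi_{n,j}(\sigma^n(f)v)=f\,\psi_{n,j}(v),\qquad \psi_{m,l}\circ\psi_{n,j}=\psi_{n+m,\,j+p^nl},
\end{equation}
where $f$ is a scalar. Set $\psi:=\psi_{1,0}$; then $\psi\circ F=\id$ and $\psi^n=\psi_{n,0}$.

Uniqueness also shows that an $A$-linear map between $F$-modules which commutes with $F$ commutes with all $\psi_{n,j}$. So its kernel and image are stable under $F$ and the $\psi_{n,j}$. In particular, if the source is an $F$-module over $A$, then so are the kernel and the image.

\subsection{Slopes as rates of growth}
A basis of a finite-dimensional vector space over $E$ or $\tE$ defines a norm, namely the maximum of the absolute values of the coordinates. Different bases give equivalent norms.

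\begin{lem} \label{l:growth}
Let $V\ne0$ be an $F$-module over $E$, normed by a basis $(v_l)$. Let $s_{\min}$ and $s_{\max}$ be its smallest and biggest slopes. There is a constant $C>0$ such that for all $n\ge0$:

(i) $|F^nv|\le Cp^{-ns_{\min}}|v|$ for all $v\in V$;

(ii) $|\psi_{n,j}v|\le Cp^{ns_{\max}}|v|$ for all $v\in V$ and $j\in J_n$;

(iii) $|\psi_{n,j}v_l|\ge C^{-1}p^{ns_{\max}}$ for some $l$ and some $j\in J_n$.

\noindent Statement (i) also holds for $F$-modules over $\tE$.
\end{lem}

\begin{proof}
By the Dieudonn\'e--Manin classification, for some $r\ge1$ the space $V\otimes\tE$ has a basis $(w_l)$ with $F^rw_l=p^{rs_l}w_l$, where the $s_l$ are the slopes. So, up to factors bounded away from $0$ and $\infty$, the operators $F^n$ and $F^{-n}$ on $V\otimes\tE$ have norms $p^{-ns_{\min}}$ and $p^{ns_{\max}}$. This proves (i) over both fields. The norm of $F^{-n}$ equals $\max_l|F^{-n}v_l|$, so (ii) and (iii) follow from the identity
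\[
\max_{j\in J_n}|\psi_{n,j}v|=|F^{-n}v|,\qquad v\in V.
\]
To check it, write $v=\sum_lc_lF^n(v_l)$ and $c_l=\sum_jt^j\sigma^n(c_{lj})$, with $c_l,c_{lj}\in E$. Then $\psi_{n,j}v=\sum_lc_{lj}v_l$ and $F^{-n}v=\sum_l\sigma^{-n}(c_l)v_l$. Since the $t^j$ form a basis of $\cO_E$ over $\sigma^n(\cO_E)$, we have $\max_j|c_{lj}|=|c_l|$. So both sides equal $\max_l|c_l|$.
\end{proof}

\section{Reduction of Theorem~\ref{t:main} to two propositions} \label{s:reduction}
\subsection{The propositions}

\begin{prop} \label{p:generic}
Let $M\in\FIsoc(X)$, and let $a,b\in\BQ$ satisfy $b-a>1$. Suppose that each generic slope of $M$ is either $\le a$ or $\ge b$. Then $M_E=V_0\oplus V_1$, where $V_0$ and $V_1$ are subspaces stable under $F$ and the connection, $V_0$ has slopes $\le a$, and $V_1$ has slopes $\ge b$.
\end{prop}

\begin{prop} \label{p:bound}
Let $V$ be an $F$-module over $E$ with slopes $\le a$. Let $Q$ be an $F$-module over $A$ admitting an injective $A$-linear map $Q\to V$ which commutes with $F$. Then $Q$ has slopes $\le a$.
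\end{prop}

The point of Proposition~\ref{p:bound} is that the induced map $Q_E\to V$ need not be injective.

\subsection{Proof of Theorem~\ref{t:main}}
Suppose that $a<b$ are consecutive generic slopes of $M$ with $b-a>1$. Let $\varepsilon\in\End M_{\bar\eta}$ be the projector onto the part of slopes $\ge b$ along the part of slopes $\le a$. We will show that $\varepsilon$ comes from an idempotent endomorphism of $M$. Since $\varepsilon\ne0,1$, this means that $M$ is decomposable.

\subsubsection{The case where $X$ is small} \label{sss:small}
Write $V:=M_E=V_0\oplus V_1$ as in Proposition~\ref{p:generic}. Then $\varepsilon$ is the projector of $V$ onto $V_1$ along $V_0$. It commutes with $F$ and the connection, so we only have to prove that $\varepsilon\in\End_A(M)$.

Let $M_1$ and $Q$ be the kernel and the image of $M\to V/V_1$. By \S\ref{ss:psi}, they are $F$-modules over $A$. By Proposition~\ref{p:bound}, $Q$ has slopes $\le a$. The $F$-module $V_1/(M_1)_E$ is a quotient of $V_1$ and a subobject of $Q_E=V/(M_1)_E$. So its slopes are both $\ge b$ and $\le a$, which means that $(M_1)_E=V_1$.

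The submodule $M_1=M\cap V_1$ is stable under the connection. Hence $Q$ has a connection and is projective. Choose an $A$-linear projector $\pi$ of $M$ onto $M_1$. Both $\pi$ and $\varepsilon$ project $V$ onto $V_1$, so $\pi-\varepsilon$ lies in the $F$-submodule $\Hom(V/V_1,V_1)$ of $\End_E(V)$. The slopes of this submodule are positive, so by Lemma~\ref{l:growth}(i),
\[
F^n(\pi)=\varepsilon+F^n(\pi-\varepsilon)\longrightarrow\varepsilon.
\]
Now $\End_A(M)$ is stable under $F$ because $\sigma^*M\to M$ is bijective. It is closed in $\End_E(V)$ because $M$ is projective and $A$ is closed in $E$. So $\varepsilon\in\End_A(M)$.

\subsubsection{The general case} \label{sss:gluing}
The map $\End(M|_U)\to\End M_{\bar\eta}$ is injective for small $U\subset X$, because $A\subset\tE$. Small open subsets form a base of the topology, so the map is injective for every non-empty open $U$. Therefore the endomorphisms constructed in \S\ref{sss:small} on the small open subsets agree on overlaps. They glue to an idempotent of $\End M$ inducing $\varepsilon$. \qed

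\section{Proof of Proposition~\ref{p:generic}} \label{s:generic}
Set $V:=M_E$, and let $V\otimes\tE=\tV_0\oplus\tV_1$ be the decomposition into the parts of slopes $\le a$ and $\ge b$. We can assume that both are non-zero.

\subsection{The subspace $V_0$}
This subspace is a step of the usual slope filtration (cf.~\cite{Ka} and \cite[\S 4]{Ke6}). Here is a direct construction.

Some subset of a basis of $V$ spans a complement to $\tV_1$ in $V\otimes\tE$. This complement is the graph of some $u\in\Hom(\tV_0,\tV_1)$. Its image under $F^n$ is again spanned by vectors of $V$, and it is the graph of $F^n(u)$. By Lemma~\ref{l:growth}(i), $F^n(u)\to0$. Thus $\tV_0$ is a limit of $E$-points of the Grassmannian of $V$. Since $E$ is closed in $\tE$, we get $\tV_0=V_0\otimes\tE$, where $V_0:=V\cap\tV_0$. Clearly $V_0$ is $F$-stable.

The map $u_i:V_0\to V/V_0$ induced by $\theta_i$ is $E$-linear, and $u_i=pF(u_i)$ by \eqref{e:theta F}. The slopes of $\Hom(V_0,V/V_0)$ are positive, so $u_i=p^nF^n(u_i)\to0$. Hence $u_i=0$, i.e., $V_0$ is stable under $\theta_i$.

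\subsection{The subspace $V_1$}
It suffices to find a projector $e$ of $V$ onto $V_0$ such that $F(e)=e$ and $\theta_i(e)=0$ for all $i$. Indeed, one can then take $V_1:=\Ker e$; it is stable under the connection because the $t_i$ are invertible in $E$.

We work in the $F$-module $\End_E(V)$. The operators $\theta_i$ on it are bounded, since $\theta_i(\cO_E)\subset\cO_E$. Applying $\theta_i$ to \eqref{e:expansion} and using \eqref{e:theta F}, we get
\begin{equation} \label{e:psi theta}
\psi_{n,j}\circ\theta_i=(j_i+p^n\theta_i)\circ\psi_{n,j}.
\end{equation}
The $F$-submodule $H:=\Hom(V/V_0,V_0)\subset\End_E(V)$ has slopes $\le a-b$. So by Lemma~\ref{l:growth}(ii),
\begin{equation} \label{e:contraction}
|\psi^nh|\le Cp^{-n(b-a)}|h|\qquad\mbox{for }h\in H.
\end{equation}

\subsubsection{Constructing $e$}
Choose any projector $e_0$ of $V$ onto $V_0$. The set of all such projectors is $e_0+H$, and it contains $F(e_0)$. So $\psi(e_0)-e_0=\psi(e_0-F(e_0))$ lies in $H$. By \eqref{e:contraction}, the limit
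\[
e:=\lim_{n\to\infty}\psi^n(e_0)
\]
exists. It lies in $e_0+H$ and satisfies $\psi(e)=e$.

\subsubsection{Horizontality}
Since $\theta_i$ preserves $V_0$, we have $\theta_i(e_0)\in H$. By \eqref{e:psi theta} with $j=0$ and \eqref{e:contraction},
\[
|\theta_i(\psi^ne_0)|=|p^{-n}\psi^n(\theta_ie_0)|\le Cp^{-n(b-a-1)}|\theta_ie_0|.
\]
As $b-a>1$, it follows that $\theta_i(e)=0$. (This is the only place in the article where $b-a>0$ would not be enough.)

\subsubsection{Frobenius invariance}
Choose $n\ge1$ such that all the operators $p^n\theta_i$ have norm $<1$. If $j\in J_n$ has a component $j_i$ prime to $p$, then $j_i+p^n\theta_i$ is injective, so $\psi_{n,j}(e)=0$ by \eqref{e:psi theta}. Thus the expansion \eqref{e:expansion} of $e$ involves only the monomials $t^{pl}=\sigma(t^l)$. Hence $e=F(w)$ for some $w\in\End_E(V)$. But then $w=\psi(e)=e$, so $F(e)=e$. \qed

\section{Proof of Proposition~\ref{p:bound}} \label{s:bound}
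\subsection{Gabber's lemma and a $p$-adic consequence} \label{ss:Gabber}
Fix $r\ge1$. Let $N$ be a finitely generated $R$-module equipped with a family of additive maps $\kappa_j:N\to N$ such that
\[
\kappa_j(\sigma^r(f)x)=f\,\kappa_j(x)\qquad\mbox{for }f\in R,\ x\in N.
\]
For a submodule $L\subset N$ set $\Psi(L):=\sum_j\kappa_j(L)$. This is again a submodule, and $\Psi(pL)=p\Psi(L)$. The submodules $N_n:=\Psi^n(N)$ form a decreasing chain; let $N_\infty$ be their intersection.

The following lemma and the idea of its proof are due to Gabber \cite[Lemma~13.1]{Ga}; see also \cite[Prop.~2.14]{BB}, and \cite{Bl} for the case of several operators. A dual statement goes back to Hartshorne and Speiser \cite{HS}.

\begin{lem} \label{l:Gabber}
If $pN=0$, then the chain $(N_n)$ stabilizes.
\end{lem}

\begin{proof}
Suppose that $f\in R$ annihilates $N_n/N_{n+1}$. Since $\sigma^r(f)\equiv f^{p^r}$ modulo $p$ and $p^r\ge2$, we have
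\[
f^2N_n\subset f\,\Psi(N_n)=\Psi(f^{p^r}N_n)\subset\Psi(f^2N_n).
\]
Iterating, we get $f^2N_n\subset\Psi^m(f^2N_n)\subset N_m$ for all $m$, so $f^2$ annihilates $N_n/N_\infty$. Therefore
\[
\Supp(N_n/N_{n+1})=\Supp(N_n/N_\infty).
\]
The closed subsets of $\Spec R$ on the right decrease with $n$, so they are all equal to some $Z$ for $n\ge n_0$. Suppose that $Z\ne\emptyset$, and let $\fp$ be a generic point of $Z$. Then $(N_{n_0}/N_\infty)_\fp$ has finite length, whereas $(N_n/N_{n+1})_\fp\ne0$ for all $n\ge n_0$. This is impossible, so $Z=\emptyset$.
\end{proof}

\begin{lem} \label{l:uniform}
For any $N$, if $N_\infty=0$ then $N_n\subset pN$ for some $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:Gabber} applied to $N/pN$, there exists $n\ge1$ such that
\begin{equation} \label{e:mod p}
N_n\subset N_l+pN\qquad\mbox{for all }l.
\end{equation}
We claim that $N_{mn}\subset N_{(m+1)n}+p^mN$ for all $m\ge1$. For $m=1$ this is a case of \eqref{e:mod p}. If it holds for $m$, then applying $\Psi^n$ and using \eqref{e:mod p} we get
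\[
N_{(m+1)n}\subset N_{(m+2)n}+p^mN_n\subset N_{(m+2)n}+p^{m+1}N.
\]

Now let $x_1\in N_n$. By the claim, one can successively choose $x_m\in N_{mn}$ with $x_{m+1}-x_m\in p^mN$. As $R$ is Noetherian and $p$-adically complete, $N$ is $p$-adically complete and its submodules are closed. So the sequence $(x_m)$ converges to an element of $N_\infty$ congruent to $x_1$ modulo $pN$. Since $N_\infty=0$, we get $x_1\in pN$.
\end{proof}

\subsection{End of the proof}
We can assume that $Q\ne0$. Let $s$ be its biggest slope, and suppose that $s>a$. Since $Q$ embeds into $V$, it is torsion-free, so it also embeds into $Q_E$. Thus $Q$ carries two norms, one from $Q_E$ and one from $V$. We will construct a chain of submodules which shrinks to zero for the second norm but not for the first.

\subsubsection{The module $N$}
Choose $r\ge1$ with $rs\in\BZ$. Define $\kappa_j:Q\to Q$ by $\kappa_j:=p^{rs}\psi_{r,j}$, $j\in J_r$, and set $\Psi(L):=\sum_j\kappa_j(L)$ for any $R$-submodule $L\subset Q$. By \eqref{e:rules},
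\begin{equation} \label{e:Psi n}
\Psi^n(L)=\sum_{j\in J_{rn}}p^{rns}\,\psi_{rn,j}(L).
\end{equation}
Let $L_0$ be the $R$-span of a basis of $Q_E$ contained in $Q$, and set
\[
N:=\sum_{n\ge0}\Psi^n(L_0)\subset Q.
\]
Then $N$ is stable under the $\kappa_j$. By \eqref{e:Psi n} and Lemma~\ref{l:growth}(ii), it is bounded in $Q_E$.

Let us check that $N$ is finitely generated over $R$. Take a basis of $Q\otimes_A\Frac A$ and divide it by a common denominator of the coordinates of a finite set of generators of $Q$. In the resulting basis we have $Q\subset A^m\subset E^m=Q_E$. Since $N$ is bounded and $A\cap\cO_E=R$, it follows that $N\subset p^{-c}R^m$ for some $c$. So $N$ is finitely generated, and \S\ref{ss:Gabber} applies to it.

\subsubsection{Comparing the two norms}
Being finitely generated over $R$, the module $N$ is bounded in $V$. The embedding $Q\to V$ commutes with the operators $\psi_{n,j}$. So by \eqref{e:Psi n} and Lemma~\ref{l:growth}(ii) applied to $V$, the norm in $V$ of any element of $N_n$ is at most $C'p^{rn(a-s)}$, where $C'$ is a constant. As $s>a$, this implies that $N_\infty=0$.

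By Lemma~\ref{l:uniform}, there exists $n$ with $N_n\subset pN$. Then $N_{ln}\subset p^lN$ for all $l$, so the modules $N_{ln}$ shrink to zero in $Q_E$ as $l\to\infty$. On the other hand, $N_{ln}\supset\Psi^{ln}(L_0)$. By \eqref{e:Psi n} and Lemma~\ref{l:growth}(iii) applied to $Q_E$, the latter module contains an element whose norm in $Q_E$ is at least $C^{-1}$, with $C$ independent of $l$. This contradiction proves Proposition~\ref{p:bound}, and with it Theorem~\ref{t:main}. \qed

\end{document}
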